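\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\SZ{\overline{{\rm Spec}\,\Z}}
\def\Li{{\mathcal L}^{-1}}
\def\cE{{\mathcal E}}
\def\cP{{\mathcal P}}
\def\sech{\operatorname{sech}}

\title{The counting function of $\SZ$ as a limit of curves of finite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Connes and Consani showed that the counting function of the hypothetical curve $\SZ$ over $\F_1$ is a positive distribution whose Euler characteristic is infinite. We prove that this distribution is the limit, as $q\to1$, of counting functions $q^r+1-\sum\alpha_j^r$ of {\em finite} genus which satisfy Poincar\'e duality and are positive for {\em every} $r\ge1$. Their Hasse--Weil zeta functions converge to the complete Riemann zeta function. The genus is asymptotic to $\frac12E\log E$, where $E=1/(q-1)$, and this is optimal up to a factor $2$. The Riemann hypothesis holds if and only if one can take $|\alpha_j|=\sqrt q$. The main step shows that the positivity of the counting distribution survives the de Bruijn--Newman heat flow, up to an arbitrarily small loss.
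\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The analogy between number fields and function fields suggests that $\zeta_\Q(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$ is the zeta function of a curve $\SZ$ over a ``field with one element'' (\cite{Manin}). C.~Soul\'e proposed in \cite{Soule} to obtain zeta functions over $\F_1$ from those of Hasse and Weil by letting the cardinality $q$ of the base field tend to $1$. His definition applies to polynomial counting functions. To treat $\SZ$, A.~Connes and C.~Consani replaced the limit by the equation
\begin{equation}\label{CCeq}
-\frac{\zeta_\Q'(s)}{\zeta_\Q(s)}=\int_1^\infty N(u)\,u^{-s}\,d^*u,\qquad d^*u=du/u .
\end{equation}
They proved (\cite{CC}, Theorem 2.2) that the solution $N$ is a distribution which is positive on $(1,\infty)$ and is a regularized form of $u+1-\sum_\rho u^\rho$, the sum being over the non-trivial zeros of $\zeta$. The value $N(1)$, which ought to be the Euler characteristic, is infinite. A formal computation with step $1/E$ gives $-\frac12E\log E$ (\cite{CC}, Remark 2.3).

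The same authors later obtained $N$ as a distributional trace attached to the arithmetic site (\cite{CC2}, see also \cite{CC3}), and Soul\'e's definition has been extended to other counting functions (\cite{DKK}). To our knowledge, however, the passage to the limit $q\to1$ has never been carried out for $\SZ$ itself.

\medskip
{\bf Question}: Is $N$ a limit, for $q\to1$, of {\em positive} counting functions of {\em finite} genus? If it is, how fast does the genus grow?
\medskip

We call {\em virtual curve} a family of $2g$ numbers $\alpha_j$, with the symmetries of the Frobenius eigenvalues of a curve over $\F_q$, such that
$$
N_r=q^r+1-\sum_{j=1}^{2g}\alpha_j^r\ \ge 0\qquad\forall\, r\ge1 .
$$
Here $q>1$ is real, and the $N_r$ need not be integers. The whole difficulty lies in the inequalities. Without them one could take $\alpha=q^\rho$ for the first $2g$ zeros and let $g$ grow as slowly as one likes. With $E=1/(q-1)$, our result (Theorem \ref{main}) is the following.

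\medskip
$(1)$ There are virtual curves $C_q$ whose normalized zeta functions converge to $\zeta_\Q$, locally uniformly on $\C\setminus\{0,1\}$, as $q\to1$. Their counting functions converge to $N$, including its principal value at $u=1$, and
$$
\chi(C_q)=2-2g=-E\,\bigl(\log E+\log\log E+o(1)\bigr).
$$

$(2)$ Every family of virtual curves with this limit has $g\ge(\frac14-o(1))E\log E$.

\smallskip
$(3)$ The Riemann hypothesis (RH) is equivalent to the existence of such a family with $|\alpha_j|=\sqrt q$ for all $j$.
\medskip

Statements (1) and (2) are unconditional. They refine the positivity of the distribution $N$ into the positivity of finite sums of Lefschetz type, and they turn the formal order $E\log E$ of the Euler characteristic into a theorem. We have not been able to close the gap between the constants $\frac14$ and $\frac12$ in the genus.

The construction has three steps. A slight contraction of the zeros towards the point $\frac12$ creates some room in the inequalities. We spend this room on running the de Bruijn--Newman heat flow for a short time, which is known to make the high zeros regularly spaced (\cite{KKL}, \cite{Polymath}). We then bend the high zeros into an arithmetic progression, so that they can be repeated periodically and define a polynomial in $q^{-s}$.

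The central point is that the heat flow does not destroy positivity (Proposition \ref{heat}). The Dirichlet series with Gaussian weights which describe the flow come from \cite{Polymath} and \cite{Dobner}. We observe that the coefficients of their logarithm solve a coagulation equation and hence remain non-negative. Related links between Burgers' equation, L\'evy measures and coagulation are known in probability (\cite{Bertoin}, \cite{MP}). The lower bound (2) is similar in spirit to the absence of degrees between $0$ and $1$ in the Selberg class (\cite{CG}), although no Gamma factor is given here.

\section{Virtual curves and the limit $q\to1$}

Throughout the paper $q>1$ is real, $h=\log q$ and $E=1/(q-1)=1/h+O(1)$.

\subsection{Counting functions of finite genus}

\begin{defn}
A {\em virtual curve} $C$ of genus $g$, with parameter $q$, is a multiset $\{\alpha_1,\dots,\alpha_{2g}\}\subset\C^\times$, stable under complex conjugation and made of $g$ pairs $\{\alpha,q/\alpha\}$, such that $N_r=q^r+1-\sum_j\alpha_j^r\ge0$ for all $r\ge1$. It is {\em pure} if $|\alpha_j|=\sqrt q$ for all $j$.
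\end{defn}

The Euler characteristic is $\chi=N_0=2-2g$. We put
$$
Z(T)=\exp\sum_{r\ge1}N_r\frac{T^r}r=\frac{\prod_j(1-\alpha_jT)}{(1-T)(1-qT)},\qquad \zeta_C(s)=q^{(g-1)s}Z(q^{-s}),
$$
so that $\zeta_C(1-s)=\zeta_C(s)$. The rational function $\sum N_rT^r$ has non-negative coefficients. By Pringsheim's theorem it tends to $+\infty$ at the positive point of its circle of convergence, and this can only happen at $1/q$ or $1$. Hence for $\Re s>1$
\begin{equation}\label{nuC}
-\frac{\zeta_C'(s)}{\zeta_C(s)}=\int u^{-s}\,d\nu_C(u),\qquad \nu_C=h\Bigl(\frac\chi2\,\delta_1+\sum_{r\ge1}N_r\,\delta_{q^r}\Bigr).
\end{equation}

We say that a family $C_q$ {\em tends to $\SZ$} if, for suitable constants $c_q$, one has $c_q\zeta_{C_q}\to\zeta_\Q$ locally uniformly on $\C\setminus\{0,1\}$ as $q\to1$. The normalization $c_qq^{(g-1)s}$ replaces the factor $(q-1)^\chi$ of \cite{Soule}, which is adapted to a constant genus.

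\begin{lem}
If $C_q$ tends to $\SZ$, then $\int\varphi\,d\nu_{C_q}\to\int_1^\infty N(u)\varphi(u)\,d^*u$ for every smooth function $\varphi$ with compact support in $[1,\infty)$.
\end{lem}

\proof The functions $F_q=-\zeta_{C_q}'/\zeta_{C_q}$ converge to the left side of \eqref{CCeq}, locally uniformly for $\Re s>1$. Positivity gives $|F_q'(2+iy)|\le|F_q'(2)|$, so $F_q(2+iy)\ll1+|y|$ uniformly. Extend $\varphi$ to a test function on $(0,\infty)$, use Mellin inversion on $\Re s=2$, and apply dominated convergence. \endproof

\subsection{The main theorem}

\begin{thm}\label{main}
$(1)$ There are virtual curves $C_q$, defined for all $q>1$ close to $1$, which tend to $\SZ$, have $N_r>0$ for all $r\ge1$, and satisfy
$$
2g=E\bigl(\log E+\log\log E+o(1)\bigr).
$$

$(2)$ Any family of virtual curves tending to $\SZ$ has $g\ge(\frac14-o(1))E\log E$.

$(3)$ RH holds if and only if some family of pure virtual curves tends to $\SZ$. In that case the family in $(1)$ can be taken pure.
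\end{thm}

\begin{rem}{\rm
By \eqref{nuC}, the mean density of $\nu_{C_q}$ on $[1,q)$ with respect to $d^*u$ is $\chi/2$. For the family in (1) this is asymptotic to $-\frac12E\log E$, the value computed formally in \cite{CC}. The negative mass at $u=1$ is the counterterm which produces the principal value in $N$.}
\end{rem}

\section{Positivity along the heat flow}\label{secheat}

\subsection{The deformed zeros}

We write $z=s-\frac12=x+iy$. For a function $F$ of polynomial growth on a line $x=x_0$, consider the distribution
$$
\Li F(t)=\frac1{2\pi i}\int_{x=x_0}F(z)e^{zt}\,dz,\qquad\text{and put}\quad \|F\|_*=\sup_{t\in\R}e^{-x_0t}|\Li F(t)| .
$$
Then $\|F\|_*\le\int|F|\,dy$ and $\Li(F')=-t\,\Li F$. Let $f$ be even and holomorphic on $|x|\le x_0$, with no zeros on the boundary. Suppose that $f'/f$ has polynomial growth on the boundary and on a sequence of horizontal segments going to infinity. The residue theorem gives, in the sense of distributions,
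\begin{equation}\label{explicit}
W_f(t):=\sum_{f(\rho)=0,\ |\Re\rho|<x_0}e^{\rho t}=\Li(f'/f)(t)+\Li(f'/f)(-t).
\end{equation}

Let $G(s)=(s-1)\pi^{-s/2}\Gamma(1+s/2)$ and $\xi(z)=G(s)\zeta(s)=\frac12s(s-1)\zeta_\Q(s)$. For $0<w\le\frac18$ put
\begin{equation}\label{xiw}
\xi_w(z)=\frac1{\sqrt{4\pi w}}\int_\R\xi(z+Y)\,e^{-Y^2/4w}\,dY .
\end{equation}
In the notation of \cite{Polymath} this is $8H_{4w}(2iz)$. We use the following known facts. The function $\xi_w$ is even, real, entire of order $1$, non-zero at $0$, and tends to $\xi$ locally uniformly as $w\to0$. Its zeros lie in $|x|\le\frac12$ (\cite{dB}, Theorem 13), and $O(Y\log Y)$ of them have $|y|\le Y$, for $Y\ge2$ (\cite{Polymath}, Theorem 1.5). Under RH they are all purely imaginary and simple (\cite{dB}, \cite{CSV}). By Hadamard's factorization, \eqref{explicit} applies to $\xi_w$ for any $x_0>\frac12$.

The positivity of $N$ says that $W_\xi(t)\le2\cosh(t/2)$ for $t\ne0$. This section proves the following.

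\begin{prop}\label{heat}
Let $b>\frac12$. For all sufficiently small $w>0$ one has $W_{\xi_w}(t)\le e^{b|t|}$ on $\R\setminus\{0\}$, in the sense of distributions.
\end{prop}

We may assume $b=\frac12+2\epsilon$ with $0<\epsilon\le\frac1{20}$. In this section $w$ is small in terms of $\epsilon$, and implied constants depend only on $\epsilon$.

\subsection{A deformation of the von Mangoldt function}

Define $c_w(n)$ by the identity of formal Dirichlet series
\begin{equation}\label{cw}
\sum_{n\ge1}e^{w\log^2n}\,n^{-s}=\exp\sum_{n\ge2}c_w(n)\,n^{-s}.
\end{equation}
Thus $c_w(n)$ is smooth in $w$, and $c_0(n)=\Lambda(n)/\log n$.

\begin{lem}\label{pos}
For $w\ge0$ one has $0\le c_w(n)\le e^{w\log^2n}$.
\end{lem}

\proof The left side of \eqref{cw} is killed by $\partial_w-\partial_s^2$. Its logarithm $U$ therefore satisfies $\partial_wU=U''+U'^2$, that is,
$$
\partial_wc_w(n)=\log^2n\;c_w(n)+\sum_{kl=n,\ k,l\ge2}\log k\,\log l\;c_w(k)\,c_w(l).
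$$
Since $c_0\ge0$, induction on $n$ gives $c_w(n)\ge0$. The upper bound then follows from \eqref{cw}. \endproof

Put $D_X(s)=\sum_{n\le X}e^{w\log^2n}n^{-s}$ and $U_X(s)=\sum_{2\le n\le X}c_w(n)n^{-s}$. The next lemma controls the coefficients of $\log D_X$ beyond $X$.

\begin{lem}\label{logD}
Let $K=\lceil8/\epsilon\rceil$ and let $X$ be large in terms of $\epsilon$. There are numbers $e_X(n)\ll n^{\epsilon/4}$ such that, for $\Re s\ge1+\frac34\epsilon$,
$$
D_X(s+w\log X)=\exp\Bigl(U_X(s+w\log X)+\sum_{X<n\le X^K}e_X(n)n^{-s}+O(X^{-2})\Bigr).
$$
The first term in the exponential is $O(1)$ and the second is $O(X^{-\epsilon/4})$.
\end{lem}

\proof Write $D(s)=D_X(s+w\log X)$ and $U(s)=U_X(s+w\log X)$, and let $[F]_n$ denote the $n$-th coefficient of a Dirichlet series $F$. Then $0\le[U]_n\le[D]_n\le1$, and $[e^U]_n=[D]_n$ for $n\le X$. We claim that
\begin{equation}\label{group}
[e^U]_n\le[D^{2K+1}]_n\le d_{2K+1}(n)\qquad(n\le X^K),
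\end{equation}
where $d_k$ is the $k$-fold divisor function.

The left side is a sum over the multisets of integers in $[2,X]$ with product $n$. A multiset containing each $m$ exactly $k_m$ times has weight $\prod_m[U]_m^{k_m}/k_m!$. Start with its elements as separate groups, and merge two groups as long as the product of the merged group is at most $X$. In the end at most one group has product $\le\sqrt X$, so there are at most $2K+1$ groups. The weight of the multiset is at most the product of the weights of the groups, and the groups determine the multiset. This proves \eqref{group}.

The series $M=De^{-U}-1$ is supported on $n>X$, and $|[M]_n|\le[De^U]_n$. Hence $|[M]_n|\le d_{2K+2}(n)$ for $n\le X^K$, and $\sum_n|[M]_n|n^{-1-\epsilon/4}\ll1$. For large $X$ it follows that $\sum_n|[M]_n|n^{-1-\epsilon/2}\le\frac12$. So $\log(1+M)=\sum_{n>X}e_X(n)n^{-s}$ with $\sum_n|e_X(n)|n^{-1-\epsilon/2}\le1$. For $\Re s\ge1+\frac34\epsilon$ this sum is at most $X^{-\epsilon/4}$, and its terms $n>X^K$ contribute at most $X^{-2}$. For $n\le X^K$ only the powers $M^j$ with $j<K$ contribute to $e_X(n)$, and the divisor bound gives $e_X(n)\ll n^{\epsilon/4}$. \endproof

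\subsection{An approximate formula}

For $\Re s>-1$ define
$$
\lambda=\log\frac{s+3}{2\pi},\qquad Q(s)=\frac{s+3+w\lambda}{2\pi},\qquad s^*=s+w\log Q(s),
$$
$$
\tilde w=\frac w{1-w/(s+3)},\qquad G_w(s)=G(s)\,(\tilde w/w)^{1/2}\,e^{\tilde w\lambda^2/4}.
$$
The next formula is of the same kind as Theorem 1.3 of \cite{Polymath}. We need an error term whose integral over $y$ is small uniformly in $w$, and this dictates the choice of $Q$.

\begin{lem}\label{approx}
Let $X$ be a large integer, $\Re s=1+\epsilon$ and $X/4\le|y|\le X$. Then
$$
\xi_w(z)/G_w(s)=D_X(s^*)+O\bigl(X^{-1-\epsilon/3}+w^2X^{-1-w/3}\bigr).
$$
\end{lem}

\proof By Stirling's formula and the functional equation,
$$
\xi(z+Y)\ll|G(s)|(X+|Y|)^{C(1+|Y|)}\qquad(Y\in\R).
$$
So the range $|Y|>\log^2X$ in \eqref{xiw} is negligible. For $|Y|\le\log^2X$ we have
\begin{align}
G(s+Y)&=G(s)\exp\Bigl(\frac{\lambda Y}2+\frac{Y^2}{4(s+3)}\Bigr)\bigl(1+O(X^{-2}\log^6X)\bigr),\label{stir}\\
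\zeta(s+Y)&=\sum_{n\le X}n^{-s-Y}+O(X^{-1-\epsilon-Y}).\label{EM}
\end{align}
The first line follows from $G'/G=\lambda/2+O(s^{-2})$ and its derivatives. The second is the Euler--Maclaurin formula with $X$ correction terms. These terms decrease geometrically, because $|s+Y+j|\le4X<2\pi X$ for $0\le j\le2X$.

For real $\tau$ one has
\begin{equation}\label{gauss}
\frac{G(s)}{\sqrt{4\pi w}}\int_\R\exp\Bigl(-\frac{Y^2}{4w}+\frac{Y^2}{4(s+3)}+\frac{\lambda Y}2-\tau Y\Bigr)dY=G_w(s)\,e^{\tilde w\tau(\tau-\lambda)}.
\end{equation}
Let $0\le\tau\le\log X$. The range $|Y|>\log^2X$ is negligible here too. With absolute values, the remaining range gives $O(|G_w(s)|e^{w\tau(\tau-\Re\lambda)})$, which is $O(|G_w(s)|X^{4w})$ since $\Re\lambda\ge\log X-4$. This controls the errors in \eqref{stir} and \eqref{EM}. Writing $\tau=\log n$, we get
$$
\xi_w(z)/G_w(s)=\sum_{n\le X}e^{\tilde w\tau(\tau-\lambda)}n^{-s}+O(X^{-1-\epsilon/2}).
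$$

Both $\tilde w\lambda$ and $w\log Q$ equal $w\lambda+w^2\lambda/(s+3)+O(X^{-2}\log^2X)$. Hence
\begin{equation}\label{wtilde}
\tilde w\tau(\tau-\lambda)=w\tau^2-w\tau\log Q+O(w^2\tau^2X^{-1}+X^{-2}\log^3X).
\end{equation}
As $\log|Q|\ge\log X-4$, the quantity $|e^{w\tau^2}Q^{-w\tau}|$ is at most $n^{4w}$ for $n\le X$, and at most $n^{4w}X^{-w/3}$ for $2\le n\le\sqrt X$. Summing the errors in \eqref{wtilde} over $n\le\sqrt X$ and over $n>\sqrt X$ separately gives the lemma. \endproof

\subsection{Proof of Proposition \ref{heat}}

We work on the line $\Re s=1+\epsilon$. Fix a large integer $X_0$ and let $X$ run through $2X_0,4X_0,8X_0,\dots$. Let $\psi$ be smooth and even, with $0\le\psi\le1$, $\psi=1$ on $[-\frac12,\frac12]$ and support in $[-1,1]$. Put $\psi_X(y)=\psi(y/X)-\psi(2y/X)$. Then $\psi(y/X_0)+\sum_X\psi_X(y)=1$.

On the support of $\psi_X$ one has $|\log|Q/X||\le4$, so Lemma \ref{logD} applies at the point $s^*-w\log X$. Together with Lemma \ref{approx} it gives
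\begin{equation}\label{block}
\begin{split}
\log\frac{\xi_w}{G_w}=U_X(s^*)&+\sum_{X<n\le X^K}e_X(n)\,(Q/X)^{-w\log n}\,n^{-s}\\
&+O\bigl(X^{-1-\epsilon/3}+w^2X^{-1-w/3}\bigr).
\end{split}
\end{equation}
For $|y|\le X_0$ and $w$ small in terms of $X_0$, we take the logarithm which is close to $\log\zeta(s)$. On overlapping ranges these determinations differ by less than $1$, so they agree. Define
$$
\cP(s)=U_{2X_0}(s^*)+\sum_{n>2X_0}c_w(n)\,Q(s+n)^{-w\log n}\,n^{-s}.
$$
The series converges absolutely, by Lemma \ref{pos} and the bound $|Q(s+n)|\ge n/8$. The function $Q$ is positive on $(0,\infty)$ and has a completely monotone derivative, so its negative powers are completely monotone. By Bernstein's theorem and Lemma \ref{pos}, $\Li\cP$ is a positive measure supported in $t>0$. We claim that
\begin{equation}\label{small}
\cE:=\log(\xi_w/G_w)-\cP\quad\text{satisfies}\quad\limsup_{w\to0}\|\cE\|_*\ll X_0^{-\epsilon/3}.
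\end{equation}

We use three elementary bounds. If $\|m\|_{L^1}\le AX$ and $\|m''\|_{L^1}\le A/X$, then
\begin{equation}\label{parts}
\int m(y)\,n^{-iy}e^{ity}\,dy\ll\frac{AX}{(1+X|t-\log n|)^2}.
\end{equation}
Moreover, uniformly in $t$,
\begin{equation}\label{sums}
\sum_{n>X}\frac{X/n}{(1+X|t-\log n|)^2}\ll1,\qquad\sum_{n\ge1}\frac1{(1+n|t-\log n|)^2}\ll1 .
\end{equation}
After inserting the partition of unity, $\cE$ is the sum of four contributions.

\smallskip
(a) {\em The error terms of \eqref{block}.} Their total $L^1$ norm is
$$
\ll\sum_X(X^{-\epsilon/3}+w^2X^{-w/3})\ll X_0^{-\epsilon/3}+w.
$$

(b) {\em The terms with $e_X(n)$.} The function $\psi_X(y)(Q/X)^{-w\log n}$ satisfies \eqref{parts} with $A\ll n^{\epsilon/4}$. By the first sum in \eqref{sums}, the block $X$ contributes $O(X^{-\epsilon/2})$ to the norm.

\smallskip
(c) {\em The terms with $c_w(n)$ and $n>2X_0$.} The sum of the $\psi_X$ with $X\ge n$ is $1-\psi(y/X_n)$, where $n/2\le X_n<n$. These terms therefore contribute $\sum_nm_n(y)n^{-s}$, where, with $\beta=w\log n$,
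$$
m_n(y)=c_w(n)\Bigl(\bigl(1-\psi(y/X_n)\bigr)Q(s)^{-\beta}-Q(s+n)^{-\beta}\Bigr).
$$
Recall that $c_w(n)\le n^\beta$. For $|y|\le n$ and $k\le2$ we have $m_n^{(k)}\ll n^{\epsilon/4-k}$. For $|y|\ge n$ the bracket is $\beta\int_0^n(Q'Q^{-\beta-1})(s+v)\,dv$, with $|Q(s+v)|\ge|y|/8$. This gives
$$
m_n^{(k)}\ll\beta\,n^{\epsilon/4}\,(n/|y|)^{1+\beta}\,|y|^{-k}.
$$
Since $\beta\int_n^\infty(n/y)^{1+\beta}dy=n$, the bound \eqref{parts} holds with $X=n$ and $A\ll n^{\epsilon/4}$. By the second sum in \eqref{sums}, the norm is $O(X_0^{-\epsilon/2})$.

\smallskip
(d) {\em The remainder} $\psi(y/X_0)\bigl(\log(\xi_w/G_w)-U_{2X_0}(s^*)\bigr)$. As $w\to0$ it converges uniformly to $\psi(y/X_0)\sum_{n>2X_0}c_0(n)n^{-s}$. By \eqref{parts} and \eqref{sums}, this limit has norm $O(X_0^{-\epsilon})$.

\smallskip
This proves \eqref{small}. Given $\delta>0$, we can thus choose $X_0$ so that $\|\cE\|_*\le\delta$ for all small $w$. Now
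$$
\frac{\xi_w'}{\xi_w}=\frac{G'}G+\frac{w\lambda}{2(s+3)}+O\Bigl(w\,\frac{\log^2(2+|y|)}{1+y^2}\Bigr)+\cP'+\cE' .
$$
The transforms $\Li$ of the first two terms vanish for $t<0$. For $t>0$ they are
$$
e^{t/2}-\frac{e^{-5t/2}}{1-e^{-2t}}\qquad\text{and}\qquad-\frac w2\,e^{-7t/2}\bigl(\log(2\pi t)+\gamma\bigr),
$$
where $\gamma$ is Euler's constant. Also $\Li\cP'\le0$. By \eqref{explicit}, for $t>0$,
$$
W_{\xi_w}(t)\le e^{t/2}-\frac{e^{-5t/2}}{1-e^{-2t}}+O\bigl((\delta+w)(t+t^{-1})e^{(1/2+\epsilon)t}\bigr).
$$
On the other hand, $e^{bt}-e^{t/2}+e^{-5t/2}/(1-e^{-2t})\gg(1+t^{-1})e^{bt}$ for $t>0$. The proposition follows for small $\delta$ and $w$, since $W_{\xi_w}$ is even. \qed

\section{Descent to finite genus}

Fix $\frac12<b<a\le\frac35$, and fix a small $w>0$ for which Proposition \ref{heat} holds. In this section implied constants may depend on $a$, $b$ and $w$.

\subsection{The phase of $\xi_w$}

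\begin{lem}\label{phase}
On the strip $|x|\le1$ there is an even holomorphic function, with the same zeros as $\xi_w$, of the form
$$
f=2\cosh\Theta+R,\qquad\Theta=\Sigma+\Omega .
$$
Here $\Sigma$ and $\Omega$ are odd, and $\Sigma,\Omega,R$ are holomorphic and real on the real axis. As $|y|\to\infty$,
$$
\Sigma'=\frac12\log\frac{|y|}{2\pi}+O\Bigl(\frac{\log|y|}{|y|}\Bigr),\qquad\Sigma''=\frac1{2iy}+O\Bigl(\frac{\log|y|}{y^2}\Bigr),\qquad R\ll\frac{e^{|\Re\Theta|}}{|y|^{1+w/2}}.
$$
Finally, $\Omega$ is a finite sum of terms $v(z)e^{\mu z}$, with $\mu$ real and $v^{(k)}\ll|y|^{-k-w/2}$ for $k\le2$.
\end{lem}

\proof Take an integer $n_1\ge e^{3/w}$ and put
$$
A(z)=G_w(s)\,\frac{(s+2)^2}{(s-1)(s+5)}\,\exp U_{n_1}(s^*).
$$
This function is holomorphic and zero-free on the strip, and positive on the real axis. The rational factor is $1+O(y^{-2})$. Since $\xi$ is even, $\xi_w(z)=I(z)+I(-z)$, where $I$ is the part $Y\ge0$ of \eqref{xiw}.

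The ratio $|G_w/G|$ grows faster than any power of $|y|$, so the range $0\le Y\le3$ is negligible in $I$. So is the range $Y>\log^2|y|$, as in Lemma \ref{approx}. In between we use \eqref{stir} and $\zeta(s+Y)=\sum_{n\le n_1}n^{-s-Y}+O(n_1^{-Y})$. For the same reasons, the resulting Gaussian integrals can be extended to all $Y\in\R$. Since $|y|^{-w\log n_1}\le|y|^{-3}$, formulas \eqref{gauss} and \eqref{wtilde} give
$$
I(z)/G_w(s)=D_{n_1}(s^*)+O(|y|^{-1-w/2}).
$$
Moreover $D_{n_1}(s^*)=\exp U_{n_1}(s^*)+O(|y|^{-3})$, and $U_{n_1}(s^*)\to0$. Hence $I(z)=A(z)(1+O(|y|^{-1-w/2}))$.

Now take $f=\xi_w/\sqrt{A(z)A(-z)}$ and $\Theta=\frac12\log(A(z)/A(-z))$, and let $\Omega$ be the odd part of $z\mapsto U_{n_1}(s^*)$. The estimates for $\Sigma$ follow from Stirling's formula. \endproof

\subsection{Bending the zeros into an arithmetic progression}

Let $\ell$ be large, let $V\in[\ell^2,2\ell^2]$, and put $\phi(z)=1/\cos(z/V)$. Define
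$$
\Sigma_\ell(z)=\int_0^z\Bigl(\phi\,\Sigma'+(1-\phi)\frac\ell2\Bigr),\qquad\Theta_\ell=\Sigma_\ell+\phi\,\Omega,\qquad f_\ell=2\cosh\Theta_\ell+\phi R .
$$
The function $f_\ell$ is even and real. As $\ell\to\infty$, we have $\Theta_\ell\to\Theta$ and $f_\ell\to f$ locally uniformly. Write $\Sigma(iy)=i\theta(y)$ and $\Sigma_\ell(iy)=i\theta_\ell(y)$, so that
$$
\theta_\ell'(y)=\theta'(y)+\bigl(1-\sech(y/V)\bigr)\bigl(\ell/2-\theta'(y)\bigr).
$$
As $y\to+\infty$, the difference $\theta_\ell(y)-\ell y/2$ tends to
$$
\vartheta=\int_0^\infty\sech(y/V)\bigl(\theta'(y)-\ell/2\bigr)dy=-\frac\pi4V\ell+O(V\log V).
$$
This is continuous in $V$, so we can and do choose $V$ such that $\vartheta\in2\pi\Z$.

Let $X_0$ be a large constant, and let $\ell$ be large in terms of $X_0$. By symmetry we only discuss $y>0$. Lemma \ref{phase} gives the following estimates on the strip. For $X_0\le y\le V$, with $H=\ell y^2/V^2$ and a constant $c>0$,
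\begin{equation}\label{mid}
\theta_\ell''\gg\frac1y,\qquad\Sigma_\ell''\ll\frac{1+H}y,\qquad\frac12\log y+cH-O(1)\le\theta_\ell'\ll\log y+H .
\end{equation}
The first bound holds because $\sech(y/V)$ is decreasing and $\theta'<\ell/2$. For $y\ge V-1$,
\begin{equation}\label{high}
\theta_\ell'\ge\frac\ell6,\qquad\Sigma_\ell''\ll\frac1\ell,\qquad\Theta_\ell(z)=\frac{\ell z}2+i\vartheta+O(V\ell\,e^{-y/2V}).
\end{equation}
In both ranges
\begin{equation}\label{taylor}
\Theta_\ell(z)=i\theta_\ell(y)+x\theta_\ell'(y)+O(y^{-w/2}+\ell^{-1}),\qquad\phi R\ll\frac{|\phi|^{1/2}\,e^{|\Re\Theta_\ell|}}{y^{1+w/2}}.
\end{equation}
For the last bound, note that $\theta'\le\theta_\ell'$ when $y\le e^\ell$, while $e^{\theta'}\ll|\phi|^{-1/2}$ when $y\ge e^\ell$.

\begin{lem}\label{zeros}
For large $\ell$, formula \eqref{explicit} applies to $f$ and to $f_\ell$ with $x_0=b$. The zeros of $f_\ell$ in $|x|\le b$ have the following properties.

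{\rm (a)} Under RH they are all purely imaginary.

{\rm (b)} For $Y\ge1$, the number of those with $|y|\le Y$ is $\frac2\pi\theta_\ell(Y)+O(1)\ll Y^{3/2}$.

{\rm (c)} Above height $V^2$ they are purely imaginary. There is exactly one between any two consecutive points of $\frac{2\pi i}\ell\Z$, at distance $O(e^{-y/3V})$ from the midpoint.
\end{lem}

\proof Consider the rectangle $|x|\le b$, $y_1\le y\le y_2$, where $X_0\le y_1<y_2$ are consecutive solutions of $\theta_\ell(y)\in\pi\Z$. By \eqref{taylor}, up to a factor close to $1$, the function $f_\ell$ equals $\pm2\cosh(x\theta_\ell')$ on the horizontal sides and $e^{\pm\Theta_\ell}$ on the vertical sides. Its argument therefore increases by $2\pi$ along the boundary. So the rectangle contains exactly one zero, which is purely imaginary by the symmetry $z\mapsto-\bar z$. Cauchy's estimate gives $f_\ell'/f_\ell\ll\theta_\ell'$ on the boundary. The same argument applies to $f$, with $\theta$ in place of $\theta_\ell$.

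At bounded height we use Hurwitz's theorem: the zeros of $f_\ell$ converge to those of $\xi_w$, which lie in $|x|\le\frac12$. Under RH the latter are simple and purely imaginary, so the symmetry gives (a). Part (b) follows since
$$
\theta_\ell(Y)\ll Y\log(2Y)+\ell\min(Y^3/V^2,Y)\ll Y^{3/2}.
$$
For (c), note that \eqref{high} and \eqref{taylor} give $f_\ell(iy)=2\cos(\ell y/2)+O(e^{-y/3V})$ for $y\ge V^2$. \endproof

\subsection{Comparison of the power sums}

Let $p_\ell(z)=\cosh(\ell z/2)$, whose zeros are the points $(2j+1)\pi i/\ell$. By Lemma \ref{zeros}(c), the distribution
$$
\Delta(t)=W_{f_\ell}(t)-W_{p_\ell}(t)
$$
is a continuous function. It is obtained by summing both series up to a height in $\frac{2\pi}\ell\Z$ and letting that height tend to infinity.

\begin{prop}\label{Delta}
As $\ell\to\infty$, one has $\Delta(t)\le(1+o(1))e^{b|t|}$ uniformly for $t\in\R$.
\end{prop}

\proof We first show that, on the line $x=b$,
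\begin{equation}\label{compare}
\frac{f_\ell'}{f_\ell}-\frac{p_\ell'}{p_\ell}=\phi\,\frac{f'}f-\frac\ell2\,\phi+\cE_\ell,\qquad\|\cE_\ell\|_*\to0 .
\end{equation}
Put $B=f'/f-\Theta'$, $B_\ell=f_\ell'/f_\ell-\Theta_\ell'$ and $P_\ell=p_\ell'/p_\ell-\ell/2$. The definition of $\Theta_\ell$ gives
$$
\cE_\ell=B_\ell-\phi B-P_\ell+\phi'\Omega .
$$
The $L^1$ norm of $\phi'\Omega$ tends to $0$, because $\Omega\to0$ at infinity. So does the $L^1$ norm of $P_\ell$ on $|y|\le V$. On $|y|\le X_0$, the function $B_\ell-\phi B$ tends to $0$ uniformly.

For $y\ge X_0$, the functions $B_\ell$ and $P_\ell$ are the derivatives of
$$
\log\bigl(1+e^{-2\Theta_\ell}+\phi Re^{-\Theta_\ell}\bigr)\qquad\text{and}\qquad\log(1+e^{-\ell z}).
$$
We estimate these logarithms for $|x-b|\le\frac12(b-\frac12)$ and then apply Cauchy's estimate. For $y\ge V$, \eqref{high} and \eqref{taylor} give
$$
B_\ell-P_\ell\ll V\ell\,e^{-\ell/6}e^{-y/2V}+y^{-1-w/2},
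$$
and the integral of this over $y\ge V$ tends to $0$.

It remains to treat $B_\ell$ on $[X_0,V]$ and $\phi B$ on $[X_0,\infty)$. Put $\eta=\frac12\min(w,b-\frac12)$. Let $I\subset[X,2X]\cap[X_0,V]$ be an interval, and let $H=\ell X^2/V^2$. By \eqref{mid} and \eqref{taylor}, on $I$ we have
$$
B_\ell=-2\Theta_\ell'\,e^{-2\Theta_\ell}+O(X^{-1-\eta}).
$$
The main term is $e^{-2i\theta_\ell(y)}m_1(y)m_2(y)$, where
$$
m_1=\exp\Bigl(-2\int_0^b\Sigma_\ell'(x+iy)\,dx\Bigr),\qquad m_2=-2\bigl(\Sigma_\ell'+(\phi\Omega)'\bigr)e^{-2\phi\Omega}.
$$
The norm $\|v\|=\sup_I|v|+\int_I|v'|$ is submultiplicative. By \eqref{mid}, $\|m_1\|\ll(1+H)e^{-cH}X^{-b}$. Expanding the exponential and using the shape of $\Omega$, we can write $m_2=\sum_jv_j(y)e^{i\mu_jy}$, with $\mu_j$ real and $\sum_j\|v_j\|\ll\log X+H$.

Since $\theta_\ell''\gg1/X$, van der Corput's second derivative test (\cite{Titch}, Lemma 4.4) bounds the integral of $e^{i(\mu y-2\theta_\ell(y))}$ over any subinterval of $I$ by $O(X^{1/2})$, uniformly in $\mu\in\R$. Integration by parts gives, uniformly in $t$ and $\ell$,
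$$
\int_IB_\ell\,e^{ity}\,dy\ll X^{1/2-b}\log X+X^{-\eta}\ll X^{-\eta}.
$$
The same proof, with $\theta$ in place of $\theta_\ell$ and $H=0$, gives this bound for $\phi B$ on every interval $[X,2X]$ with $X\ge X_0$. Summing dyadically, we get $\limsup_\ell\|\cE_\ell\|_*\ll X_0^{-\eta}$. As $X_0$ is arbitrarily large, \eqref{compare} follows.

Now $k(t):=\Li\phi(t)=\frac V2\sech(\pi Vt/2)$ is an even probability density. Since $W_f=W_{\xi_w}$, \eqref{explicit} and \eqref{compare} give
$$
\Delta(t)=\langle W_{\xi_w},k(t-\cdot)\rangle-\ell\,k(t)+o(e^{b|t|}).
$$
Split the test function $k(t-t')$ into $\varphi_1(t')=\psi(Vt')k(t-t')$ and the rest $\varphi_2$, with $\psi$ as in \S\ref{secheat}. The function $\varphi_2$ is non-negative, vanishes near $0$, and decays like $e^{-\pi V|t'|/2}$ together with its derivatives. Proposition \ref{heat} therefore gives
$$
\langle W_{\xi_w},\varphi_2\rangle\le\int k(t-t')e^{b|t'|}dt'\le(1+o(1))e^{b|t|}.
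$$
The function $\varphi_1$ is supported in $|t'|\le1/V$ and satisfies $\varphi_1^{(j)}\ll V^jk(t)$ for $j\le2$. Hence
$$
\langle W_{\xi_w},\varphi_1\rangle\ll\frac{k(t)}V\sum_\rho\Bigl(1+\frac{|\rho|}V\Bigr)^{-2}\ll k(t)\log V .
$$
For large $\ell$ this is less than $\ell\,k(t)$, and the proposition follows. \endproof

\subsection{Proof of Theorem \ref{main}, parts (1) and (3)}

Let $\kappa=a-\frac12$. For $q$ close to $1$, let $m$ be the least even integer such that
$$
mh\ge\log(1/h)+\log\log(1/h)+\kappa,
$$
and put $\ell=mh/2a$. Let $\mathcal Z$ be the multiset of zeros of $f_\ell$ with $|x|\le b$ and $|y|<\pi m/\ell$. This height lies in $\frac{2\pi}\ell\Z$ and exceeds every fixed power of $\ell$. We define
$$
C_q=\{\,q^{1/2+\rho/2a}\ :\ \rho\in\mathcal Z\,\}.
$$
The multiset $\mathcal Z$ is stable under $\rho\mapsto-\rho$ and $\rho\mapsto\bar\rho$, and does not contain $0$. So $C_q$ has the required symmetries. By Lemma \ref{zeros}(b) and \eqref{high},
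\begin{equation}\label{genus}
2g=m+O(\ell^3)=E\bigl(\log E+\log\log E+\kappa+o(1)\bigr).
\end{equation}

{\em Positivity.} Let $r\ge1$ and $t=rh/2a=r\ell/m$. Then
$$
q^{-r/2}N_r=2\cosh(at)-\sum_{\rho\in\mathcal Z}e^{\rho t}.
$$
The sum of $e^{\rho t}$ over the $m$ zeros of $p_\ell$ with $|y|<\pi m/\ell$ is $(-1)^{r/m}m$ if $m\mid r$, and $0$ otherwise. By Lemma \ref{zeros}(c), the higher zeros contribute $o(t)$ to $\Delta(t)$. Proposition \ref{Delta} then gives, uniformly in $r$,
$$
q^{-r/2}N_r\ge2\cosh(at)-(1+o(1))e^{bt}-m\,{\bf 1}_{2m\mid r}.
$$
If $2m\nmid r$, this is positive, because $2\cosh(at)-e^{bt}\gg e^{at}$ for $t\ge0$. If $2m\mid r$, then $t\ge2\ell$. In that case $e^{bt}=o(e^{at})$ and $e^{at}\ge e^{mh}\ge(e^\kappa-o(1))m$, so the bound is again positive. Thus $C_q$ is a virtual curve with all $N_r>0$. Under RH it is pure, by Lemma \ref{zeros}(a).

\smallskip
{\em Convergence.} The function $q^{gs}\prod_j(1-\alpha_jq^{-s})$ is even in $z$ and of exponential type. Up to a constant it is therefore the product $\prod(1-z^2/\rho'^2)$ over its pairs of zeros $\pm\rho'$. These zeros are the points $\rho/2a+2\pi ij/h$, with $\rho\in\mathcal Z$ and $j\in\Z$. By Lemma \ref{zeros}(b) and periodicity, $O(Y^{3/2})$ of them have height at most $Y$, uniformly in $q$. On bounded sets they converge to the zeros of $\xi_w(2az)$. Hence the product converges locally uniformly to $\xi_w(2az)/\xi_w(0)$. Also $h^{-2}q^s(1-q^{-s})(1-q^{1-s})\to s(s-1)$. So, for suitable constants $c_q$,
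\begin{equation}\label{limit}
c_q\,\zeta_{C_q}(s)\to\frac{2\,\xi_w(2az)}{s(s-1)}
\end{equation}
locally uniformly on $\C\setminus\{0,1\}$.

Finally, take a sequence of admissible parameters $(a_j,b_j,w_j)$ with $a_j\to\frac12$ and $w_j\to0$. The right side of \eqref{limit} then tends to $\zeta_\Q(s)$, and $\kappa\to0$ in \eqref{genus}. Use the $j$-th construction for $q_{j+1}<q\le q_j$, where $q_j$ decreases to $1$ fast enough. This proves (1), and the family is pure under RH. Conversely, the zeros of a pure virtual curve lie on $\Re s=\frac12$. If such curves tend to $\SZ$, Hurwitz's theorem gives RH. This proves (3). \qed

\section{A lower bound for the genus}

We prove Theorem \ref{main}(2). Let $C_q$ tend to $\SZ$, and put $n=2g$ and $\ell=nh$. Suppose, for a contradiction, that for some $\delta>0$ one has
$$
\ell\le(\tfrac12-\delta)\log E
$$
along a sequence $q\to1$. We write $A\lesssim B$ for $A\ll B\log^CE$, with constants independent of $q$.

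\subsection{Removing the first extensions}

Let $F_q=-\zeta_{C_q}'/\zeta_{C_q}$. For real $\sigma>1$, \eqref{nuC} gives $F_q(\sigma)\ge-\ell/2$. Since $-\zeta_\Q'/\zeta_\Q(\sigma)\to-\infty$ as $\sigma\to\infty$, it follows that $\ell\to\infty$. In particular $n\gg E$. The values $F_q'(2)$ and $F_q(2)$ are bounded, so
\begin{equation}\label{low}
h\sum_{r\le E}rh\,N_r\ll1,\qquad h\sum_{r>E}N_rq^{-2r}\ll1,\qquad h\sum_{r\le E}N_r=\frac\ell2+O(1).
\end{equation}
Put
$$
Z_0(T)=\exp\sum_{r\le E}N_r\frac{T^r}r,\qquad L(T)=\frac{Z(T)}{Z_0(T)}=\sum_{r\in\Z}A_rT^r .
$$
Here $A_r\ge0$ and $A_0=1$, while $A_r=0$ for $r<0$ and for $0<r\le E$.

By \eqref{low}, $L(q^{-2})\asymp1$. Also by \eqref{low}, the logarithmic derivatives of $L(q^{-s})$ and $\zeta_{C_q}(s)$ differ by $O(1)$ on $(1,2]$. By the maximum principle, $(s-1)c_q\zeta_{C_q}(s)$ converges uniformly near $[1,2]$, and its limit does not vanish there. Hence, for $1<\sigma\le2$,
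$$
L(q^{-\sigma})\ll\frac1{\sigma-1},\qquad F_q(\sigma)\ll\frac1{\sigma-1}.
$$
Let $J=\lceil(2\ell+\delta\log E)/h\rceil$, so that $J\lesssim E$ and $q^J\ll E^{1-\delta}$. Taking $\sigma=1+1/\log E$, we obtain
\begin{equation}\label{cheb}
\sum_{r\le J}A_rq^{-r}\lesssim1,\qquad\sum_{r\le2J}N_rq^{-r}\lesssim E .
\end{equation}

The functional equation reads
$$
L(q^{s-1})=L(q^{-s})\;q^{(g-1)(2s-1)}\,Z_0(q^{-s})/Z_0(q^{s-1}).
$$
By \eqref{low}, the factor multiplying $L(q^{-s})$ is $\asymp1$ at $s=1$. On a fixed line $\Re s=\sigma\ge2$ it is $O_\sigma(e^{(2\sigma-1)\ell})$. Thus $L(T)$ is the sum of an entire function and $c_1/(1-qT)-c_0/(1-T)$, with $c_0,c_1\ll h$. Its Laurent expansion in $|T|>1$ is $\sum_{r\in\Z}B_rT^r$, where $B_r=A_r-c_1q^r+c_0$.

Cauchy's estimate on $|T|=q^{\sigma-1}$ gives $B_r\ll_\sigma e^{3\ell}q^{-r}e^{-(\sigma-2)(rh-2\ell)}$. Choosing $\sigma$ large in terms of $\delta$, we get
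\begin{equation}\label{Br}
B_r=A_r+O(E^{-\delta})\quad(r\le J),\qquad B_r\ll E^{-10}q^{-r}\quad(r>J).
\end{equation}

\subsection{An approximate mean value property}

The rational function $\mathcal N(T)=TZ'/Z=\sum_{j\ge1}N_jT^j$ satisfies $\mathcal N(T)+\mathcal N(1/qT)=n-2$. Multiply this identity by $L$, and use $\mathcal NL=TL'+L\sum_{j\le E}N_jT^j$. Comparing Laurent coefficients in $|T|>1$ gives
$$
(n-2-r)B_r=\sum_{j\le E}N_jB_{r-j}+\sum_{j\ge1}N_jq^{-j}B_{r+j}.
$$
By \eqref{low}, \eqref{cheb} and \eqref{Br}, it follows that for $|r|\le J$
\begin{equation}\label{harm}
(n-2-r)A_r=\sum_{j\le E}N_jA_{r-j}+\sum_{j\le J-r}N_jq^{-j}A_{r+j}+O(E^{1-\delta}\log^CE).
\end{equation}
Every term in the two sums is non-negative. We use \eqref{harm} three times.

First take $r=0$. Then $\sum_{j\le J}N_jq^{-j}A_j\gg E$. By \eqref{cheb} there is an index $j\le J$ with $A_j>0$ and $N_j\gtrsim E$. For this index $j>E$ and $N_j/j\gtrsim1$.

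Next take $r=-j$. The left side vanishes, and the second sum contains the term $N_jq^{-j}A_0$. Hence $N_jq^{-j}\lesssim E^{1-\delta}$, which forces $jh\ge\frac\delta2\log E$ for $q$ close to $1$.

Finally, let $k\ge1$ be the least integer with $kj\ge n+E$. By the previous step $k\ll1/\delta$. Moreover $kj\le\max(j,2n+2E)\le J$. Taking $r=kj$ in \eqref{harm} gives $A_{kj}\lesssim E^{-\delta}$. But $L=\exp\sum_{r>E}N_rT^r/r$ and all $N_r\ge0$, so
$$
A_{kj}\ge\frac{(N_j/j)^k}{k!}\gtrsim1 .
$$
This is a contradiction. Therefore $\ell\ge(\frac12-o(1))\log E$, and $g=\ell/2h\ge(\frac14-o(1))E\log E$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
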